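# Optimal bounds on heavy flavour production in DGLAP improved saturation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charm and beauty production at small $x$ is studied in the DGLAP improved saturation model, with the uniform proton replaced by an arbitrary fluctuating transverse profile. We prove an ordering of the photon wave functions in the quark mass which holds at every $Q^2$. It implies that saturation corrections to $F_2$ and $F_L$ decrease with the mass. It also gives the exact range of $F_2^{c\bar c}$ and $F_2^{b\bar b}$ allowed by the gluon distribution, the light quark structure function and the mean density of the proton. The prediction of the uniform model is the upper end of this range. A second optimal bound needs no gluon distribution and is applied to photoproduction.

## 1 Introduction

The saturation model [1] and its DGLAP improvement by Bartels, Golec-Biernat and Kowalski (BGK) [2] describe deep inelastic scattering at small $x$ with few parameters. Golec-Biernat and Sapeta [3] added heavy quarks to the BGK model and predicted $F_2^{c\bar c}$ and $F_2^{b\bar b}$ from a fit to $F_2$; see [4] for an update. In these works the proton is a uniform disc. Later analyses use a Gaussian profile [5, 6] or fluctuating hot spots [7]. Each computes the structure functions numerically for one family of profiles, and so leaves open how far the predictions could move for another.

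The goal of this analysis is to settle this question for all profiles at once. We obtain three results.

1. The ratio of the numbers of heavy and light dipoles larger than $r$ decreases with $r$. Consequently saturation corrections and Glauber shadowing are ordered by the quark mass.
2. For any profile, the heavy quark structure functions lie between two BGK predictions with different values of $\sigma_0$. For $F_2$ with massless light quarks, every value in between occurs.
3. For any non-decreasing dipole cross section, heavy quark production is bounded by light quark production at a shifted virtuality. We find the largest admissible shift.

Several earlier works are close to ours. That charm probes smaller dipoles and saturates later is an old expectation [1, 8], but we know of no proof. The opposite order has been found when screening is put into the gluon distribution [9]. The general bounds of Ewerz, von Manteuffel and Nachtmann [10] use only the positivity of the dipole cross sections and leave the charm fraction free. Kisselev and Petrov [11] compared heavy and light flavours at large $Q^2$ in photon–gluon fusion. Donnachie and Dosch [12] used the virtuality $Q^2+4m^2$ for an upper estimate of charm production, which our third result sharpens. Our tools are the classical ones of total positivity and comparison of means [13].

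Like [1–6], we use the leading order photon wave functions; fits at next-to-leading order are given in [14]. Our results are analytic, and no new fit is made.

Section 2 defines the models. The ordering in the quark mass is proved in Section 3 and applied to the critical line in Section 4. Section 5 gives the predictions for the structure functions. Section 6 contains the bound which is independent of the gluon, and Section 7 the conclusions.

## 2 The saturation model with a general profile

In the dipole picture [15], a flavour $f$ contributes to $F_P$, with $P=2,L$, the amount

$$
F_P^f=\frac{3e_f^2Q^2}{4\pi^3}\,\Sigma_P(Q^2,m_f),\qquad 
\Sigma_P(Q^2,m)=\int_0^\infty dr\,w_P(r;m)\,\hat\sigma(r).
\tag{1}
$$

Its photoabsorption cross section is $3\alpha_{em}e_f^2\Sigma_2/\pi$. With $a=z(1-z)$ and $\epsilon^2=aQ^2+m^2$,

$$
\begin{aligned}
w_2&=r\int_0^1dz\,\big[(1-2a)\epsilon^2K_1^2(\epsilon r)+(m^2+4a^2Q^2)K_0^2(\epsilon r)\big],\\
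w_L&=r\int_0^1dz\;4a^2Q^2K_0^2(\epsilon r).
\end{aligned}
\tag{2}
$$

We take $Q^2>0$ whenever $P=L$ or $m=0$. The dipole cross section $\hat\sigma$ is flavour independent and, as in [3], is evaluated at

$$
x_f=\frac{Q^2+4m_f^2}{Q^2+W^2}.
\tag{3}
$$

*Different flavours are always compared at the same value of this argument*, which we mostly suppress.

We assume that $\hat\sigma(r)$ is continuous and non-decreasing, with $\hat\sigma(0)=0$. Exchanging the order of integration gives

$$
\Sigma_P=\int U_P(r;m)\,d\hat\sigma(r),\qquad U_P(r;m)=\int_r^\infty dr'\,w_P(r';m).
\tag{4}
$$

Thus $U_P$ counts the dipoles larger than $r$.

The DGLAP improved models are built from

$$
\Omega(r)=\frac{\pi^2}{3}\,r^2\alpha_s(\mu^2)\,xg(x,\mu^2),\qquad \mu^2=\frac{C}{r^2}+\mu_0^2 .
\tag{5}
$$

We assume that $\Omega$ is continuous and strictly increasing. This holds if $d\ln(\alpha_sxg)/d\ln\mu^2<1+\mu_0^2r^2/C$. Otherwise we use only that $\Omega$ vanishes like a power at $r=0$ and that $\Omega/r^2$ has a positive limit at large $r$.

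Let $T(\mathbf b)\ge0$ be any random thickness function with $\int d^2b\,\langle T\rangle=1$, and put

$$
\hat\sigma(r)=2\int d^2b\,\big\langle 1-e^{-\Omega(r)T(\mathbf b)/2}\big\rangle
=\int p(dt)\,\frac{1-e^{-t\Omega(r)}}{t}.
\tag{6}
$$

Here $p$ is the probability distribution of $t=T/2$ with respect to the weight $T\,d^2b$, averaged over events. The BGK model is the case in which $p$ is concentrated at $t=1/\sigma_0$; we call it the disc. A Gaussian profile gives a uniform $p$. Any $p$ with finitely many atoms is realised by concentric rings.

The mean density

$$
\bar t=\int t\,p(dt)=\frac12\int d^2b\,\langle T^2\rangle
\tag{7}
$$

is assumed finite. It fixes the elastic plus dissociative cross section of a small dipole, which is $\Omega^2\bar t/2$.

From (4) and (6),

$$
\Sigma_P(Q^2,m)=\int p(dt)\,D_m(t),\qquad D_m(t)=\int U_P(r;m)\,e^{-t\Omega(r)}\,d\Omega(r).
\tag{8}
$$

The function $D_m(t)$ is the BGK result for $\sigma_0=1/t$. It is strictly decreasing and strictly convex, and it tends to zero as $t\to\infty$. For $m>0$, $D_m(0)$ is finite. We consider only profiles for which $\Sigma_P$ is finite.

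## 3 Dependence on the quark mass

**Theorem 1.** *Let $M>m\ge0$ and $P=2$ or $L$. At every $Q^2$, the ratio $U_P(r;M)/U_P(r;m)$ is strictly decreasing in $r$.*

We shall often use Chebyshev's rule for averages. Suppose that a positive weight is multiplied by a positive monotone function $g$. The average of a monotone function $h$ then rises if $g$ and $h$ vary in the same direction, and falls if they vary in opposite directions. This follows from the sign of $[g(u)-g(v)][h(u)-h(v)]$. The change is strict if both functions are strictly monotone and the weight is not concentrated at one point.

**Removing the explicit mass.** Define

$$
A(u)=\int_u^\infty vK_1^2(v)\,dv,\qquad 
B(u)=\int_u^\infty vK_0^2(v)\,dv=\frac{u^2}{2}\big[K_1^2(u)-K_0^2(u)\big].
$$

The function $\chi=\epsilon^2[K_1^2(\epsilon r)-K_0^2(\epsilon r)]=2B(\epsilon r)/r^2$ is bounded at fixed $r$ and satisfies $\partial\chi/\partial\epsilon^2=-K_0^2$. Hence

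$$
0=\int_0^1dz\,\frac{d}{dz}\big[a(1-2z)\chi\big]=\int_0^1dz\,\big[(1-6a)\chi-a(1-4a)Q^2K_0^2\big].
$$

Subtracting this from $w_2/r$, we find

$$
w_2=r\int_0^1dz\,\epsilon^2\big[4aK_1^2(\epsilon r)+2(1-3a)K_0^2(\epsilon r)\big].
\tag{9}
$$

Therefore

$$
U_2=\int_0^1dz\,\big[4aA(\epsilon r)+2(1-3a)B(\epsilon r)\big],\qquad 
U_L=\int_0^1dz\,\frac{4a^2Q^2}{\epsilon^2}B(\epsilon r).
\tag{10}
$$

All coefficients are positive because $a\le1/4$, and the mass enters only through $\epsilon$.

**Proper time representation.** Put $k_\nu(y)=e^{-y}K_\nu(y)$ and $j_\nu(y)=\int_y^\infty k_\nu(y')\,dy'$. Macdonald's product formula [16, Eq. 10.32.18] reads

$$
K_\nu^2(\epsilon r)=\frac12\int_0^\infty\frac{d\theta}{\theta}\,e^{-\theta\epsilon^2}k_\nu(y),\qquad y=\frac{r^2}{2\theta}.
\tag{11}
$$

We integrate it over $\epsilon^2$, using $\partial A(\epsilon r)/\partial\epsilon^2=-r^2K_1^2/2$ and $\partial B(\epsilon r)/\partial\epsilon^2=-r^2K_0^2/2$. This gives

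$$
U_2=\int_0^\infty\frac{d\theta}{\theta}\,e^{-\theta m^2}H(\theta,r),\qquad 
H=y\,\big[c_0(\theta)k_0(y)+c_1(\theta)k_1(y)\big],
\tag{12}
$$

where

$$
c_0(\theta)=\int_0^1dz\,(1-3a)\,e^{-\theta aQ^2},\qquad c_1(\theta)=\int_0^1dz\;2a\,e^{-\theta aQ^2}.
$$

For $m>0$ we can rewrite (12) as

$$
U_2=m^2\int_0^\infty d\theta\,e^{-\theta m^2}G_2(\theta,r),\qquad G_2=\int_0^\theta\frac{d\theta'}{\theta'}\,H(\theta',r).
\tag{13}
$$

Integrating (11) with the measure $r\,dr$ instead, we obtain

$$
U_L=\int_0^\infty d\theta\,e^{-\theta m^2}G_L(\theta,r),\qquad G_L=2Q^2j_0(y)\int_0^1dz\,a^2e^{-\theta aQ^2}.
\tag{14}
$$

The functions $G_P$ are positive and independent of the mass. The core of the proof is the following property:

$$
\frac{G_P(\theta,r_2)}{G_P(\theta,r_1)}\quad\text{is strictly increasing in }\theta\text{ for }r_2>r_1 .
\tag{15}
$$

**Three monotone ratios.** Let $\rho(y)=K_0(y)/K_1(y)$. The ratio $1/\rho$ is the average of $\cosh s$ over $s>0$ with the weight $e^{-y\cosh s}$. Hence $\rho<1$, and $\rho$ is strictly increasing. The representations

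$$
e^yK_0(y)=\int_0^\infty\frac{e^{-v}\,dv}{\sqrt{v(v+2y)}},\qquad 
e^y\,yK_1(y)=\int_0^\infty e^{-v}\sqrt{v(v+2y)}\,dv
$$

show that $\rho/y$ is decreasing. Differentiation verifies that $j_0=y(k_1-k_0)$ and $j_0+j_1=k_0$.

Put $J_\beta=j_0+\beta j_1$. For $0\le\beta\le1$, $\lambda\geq 1$ and $\gamma\ge\beta$, the ratios

$$
\text{(i)}\ \ \frac{J_\beta(y)}{y\,[k_0(y)+\beta k_1(y)]},\qquad 
\text{(ii)}\ \ \frac{J_\beta(\lambda y)}{J_\beta(y)},\qquad 
\text{(iii)}\ \ \frac{J_\gamma(y)}{J_\beta(y)}
\tag{16}
$$

are non-increasing in $y$. Ratio (i) is strictly decreasing, and so is (ii) when $\lambda>1$. Indeed, (i) equals

$$
\frac{(1-\beta)(1-\rho)+\beta\rho/y}{\rho+\beta},
$$

in which the positive numerator decreases and the denominator strictly increases. The inverse of (i) is $-d\ln J_\beta/d\ln y$, which proves the claim for (ii). Finally, $j_1/j_0$ is the average of the decreasing function $1/\rho$ over $(y,\infty)$ with the weight $k_0$. It therefore decreases with $y$, which proves the claim for (iii).

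**Proof of (15).** For $P=L$ the ratio in (15) is (ii) with $\beta=0$, $\lambda=r_2^2/r_1^2$ and $y=r_1^2/2\theta$. It increases strictly with $\theta$.

For $P=2$ we insert $c_\nu(\theta')=c_\nu(\theta)+\int_{\theta'}^\theta|c_\nu'(s)|\,ds$ into (13) and exchange the integrations. The result is

$$
G_2(\theta,r)=c_0(\theta)\,J_\beta(y)+\int_0^\theta ds\,|c_0'(s)|\,J_{\gamma(s)}\!\left(\frac{\theta y}{s}\right),
\qquad \beta=\frac{c_1(\theta)}{c_0(\theta)},\quad \gamma(s)=\frac{c_1'(s)}{c_0'(s)}.
\tag{17}
$$

The integral is absent when $Q^2=0$.

Both $\beta$ and $\gamma(s)$ are averages of the increasing function $2a/(1-3a)$. Their weights are $(1-3a)e^{-\theta aQ^2}$ and $a(1-3a)e^{-saQ^2}$, respectively. For $s\le\theta$ the second weight is the first multiplied by an increasing function of $a$, so $\gamma(s)\ge\beta$. In the same way $\beta\le c_1(0)/c_0(0)=2/3$.

Now divide (17) by $H=c_0(\theta)\,y\,(k_0+\beta k_1)$. The first term becomes (i). With $\lambda=\theta/s\ge1$, the integrand becomes a positive constant times

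$$
\frac{J_\gamma(\lambda y)}{J_\beta(\lambda y)}\cdot\frac{J_\beta(\lambda y)}{J_\beta(y)}\cdot\frac{J_\beta(y)}{y\,[k_0(y)+\beta k_1(y)]},
$$

which is a product of the three ratios in (16). Thus $G_2/H$ is strictly decreasing in $r$ at fixed $\theta$. Equivalently, $\partial_\theta\ln G_2=H/(\theta G_2)$ is strictly increasing in $r$. This gives (15).

**Proof of Theorem 1.** By (13) and (14), $U_P(r_2;m)/U_P(r_1;m)$ is the average of the ratio (15) with the weight $e^{-\theta m^2}G_P(\theta,r_1)\,d\theta$. Raising the mass multiplies this weight by a decreasing function of $\theta$, so the average strictly falls. For $M>m>0$ we obtain

$$
\frac{U_P(r_2;M)}{U_P(r_1;M)}<\frac{U_P(r_2;m)}{U_P(r_1;m)},
$$

which is the assertion. By (10), $U_P$ is continuous at $m=0$. The massless case follows by taking the limit, and an intermediate mass keeps the inequality strict. ∎

It is essential that the theorem concerns $U_P$ rather than the densities $w_P$. At small $r$, Eq. (9) gives

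$$
\frac{w_2(r;M)}{w_2(r;m)}=1+\frac32(M^2-m^2)\,r^2\ln^2r+O(r^2\ln r).
$$

This ratio first rises and then falls to zero, so the densities are not ordered.

## 4 Critical line and saturation effects

Theorem 1 allows us to compare two dipole cross sections.

**Corollary.** *Let $\varphi$ be differentiable, non-decreasing and concave, with $\varphi(0)=0$. Then the ratio $\Sigma_P[\varphi(\hat\sigma)]/\Sigma_P[\hat\sigma]$ is non-decreasing in the quark mass.*

By (4), this ratio is the average of $\varphi'(\hat\sigma(r))$ with the weight $U_P\,d\hat\sigma$. The averaged function is non-increasing in $r$. Raising the mass multiplies the weight by a decreasing function of $r$, so the average cannot fall. ∎

The cross section (6) is a concave function of $\Omega$. The ratio $S^f=\Sigma_P[\hat\sigma]/\Sigma_P[\Omega]$ of the full result to the single scattering result therefore obeys

$$
S^{\,light}\le S^{\,c}\le S^{\,b}\le1
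\tag{18}
$$

for every profile and every $Q^2$. For massless quarks and $P=2$ the denominator diverges, and we set $S^{\,light}=0$.

A critical line which is meaningful also for massless quarks can be defined by the response to the gluon density. Rescale $\Omega\to\kappa\Omega$ and put $\eta^f=\partial\ln F_P^f/\partial\ln\kappa$ at $\kappa=1$. Single scattering gives $\eta^f=1$. In the BGK model the rescaling acts as

$$
\hat\sigma\to\sigma_0\big[1-(1-\hat\sigma/\sigma_0)^\kappa\big],
$$

which is concave for $\kappa>1$. The corollary then gives

$$
\eta^{\,light}\le\eta^{\,c}\le\eta^{\,b}.
\tag{19}
$$

Hence the saturation regions $\eta^f\le\text{const}$ in the $(x_f,Q^2)$ plane are nested for all values of the parameters. The beauty region lies inside the charm region, which lies inside that of the light quarks.

For a nucleus, the Glauber cross section $2\int d^2b\,[1-e^{-T_A(\mathbf b)\hat\sigma/2}]$ is concave in the proton cross section $\hat\sigma$. The nuclear ratios $R^f=F_{P,A}^f/(AF_{P}^f)$ thus satisfy

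$$
R^{\,light}\le R^{\,c}\le R^{\,b}.
\tag{20}
$$

This holds for any non-decreasing $\hat\sigma$, whether or not it has the form (6). Stronger shadowing of charm than of light quarks at equal $x_f$ and $Q^2$ would exclude this whole class of descriptions.

## 5 Predictions for inclusive structure functions

Fix the gluon distribution, $x_f$ and $Q^2$. For a given profile, define $t(m)$ as the unique solution of

$$
D_m\big(t(m)\big)=\Sigma_P(Q^2,m).
\tag{21}
$$

In other words, $1/t(m)$ is the value of $\sigma_0$ with which the BGK model reproduces the contribution of a quark of mass $m$. We write $t_l$ for its light quark value.

**Theorem 2.** *For $P=2$ or $L$, every profile and $M>m$,*

$$
t(m)\le t(M)\le\bar t .
\tag{22}
$$

*Both inequalities are strict unless the profile is a disc. In particular, for $h=c,b$,*

$$
F_P^{h}\Big|_{\text{BGK},\ \sigma_0=1/\bar t}\ \le\ F_P^{h}\ \le\ F_P^{h}\Big|_{\text{BGK},\ \sigma_0=1/t_l}.
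\tag{23}
$$

*Let $P=2$ and let the light quarks be massless. For any prescribed $0<t_l<\bar t$, the values of $F_2^h$ obtained from profiles with these $t_l$ and $\bar t$ fill exactly the interior of the interval (23).*

**Proof of the inequalities.** Since $D_M$ is strictly convex, Jensen's inequality gives $\Sigma_P(Q^2,M)\ge D_M(\bar t)$. Thus $t(M)\le\bar t$.

The ratio of derivatives $D_M'(t)/D_m'(t)$ is the average of $U_P(r;M)/U_P(r;m)$ with the weight $\Omega\,e^{-t\Omega}\,U_P(r;m)\,d\Omega$. Raising $t$ multiplies the weight by a decreasing function of $r$. By Theorem 1, the average strictly increases with $t$.

Because $D_m$ decreases with $t$, the function $\Phi$ defined by $D_M=\Phi(D_m)$ has a strictly decreasing derivative. It is therefore strictly concave, and

$$
\Sigma_P(Q^2,M)=\int p(dt)\,\Phi\big(D_m(t)\big)\le\Phi\big(\Sigma_P(Q^2,m)\big)=D_M\big(t(m)\big).
$$

This proves $t(m)\le t(M)$. In both uses of Jensen's inequality, equality requires $p$ to be concentrated at one point.

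**Proof of optimality.** For $m=0$ and $Qr>1$, the region $z<(Qr)^{-2}$ in (10) gives $U_2\ge B(1)/(2Q^2r^2)$. Since $\Omega/r^2$ has a positive limit, $D_0(t)\to\infty$ as $t\to0$.

The point $(\bar t,D_0(t_l))$ lies strictly above the convex graph of $D_0$. A line through this point with slope $-q<0$ cuts the graph at two abscissae $t_-<\bar t<t_+$, which depend continuously on $q$. Give them the probabilities

$$
p_-=\frac{t_+-\bar t}{t_+-t_-},\qquad p_+=\frac{\bar t-t_-}{t_+-t_-}.
$$

The resulting profile has the prescribed mean density and the prescribed light quark structure function.

As $q\to0$, we have $t_-\to t_l$ and $t_+\to\infty$, so that $p_+\to0$. The heavy quark result tends to $D_M(t_l)$.

As $q\to\infty$, we have $t_+\to\bar t$ while $t_-\le t_l$, so that $p_-\to0$. Since $D_M$ is bounded, the heavy quark result tends to $D_M(\bar t)$.

All intermediate values occur by continuity. The ends are excluded because no disc has $t_l<\bar t$. ∎

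Theorem 2 identifies what is computed in [3]. Among all profiles with the same gluon distribution and the same light quark structure function, the disc gives the largest charm and beauty contributions. A diffuse edge, hot spots and density fluctuations can only lower them.

The upper bound needs no heavy flavour data. It remains valid, although weaker, if $t_l$ is determined from any upper bound on the light quark contribution, such as the total $F_2$. If charm is measured, $t(m_c)$ may replace $t_l$ in the bound for beauty.

The width of the interval is easily controlled. The function $D_M$ is a Laplace transform of a positive measure, so $\ln D_M$ is convex and

$$
\ln\frac{D_M(t_l)}{D_M(\bar t)}\le(\bar t-t_l)\,\frac{|D_M'(0)|}{D_M(0)}.
\tag{24}
$$

We evaluate the right side for $F_2$ with the gluon frozen at $\mu_0^2$, the approximation used in [3] to define the saturation scale. Then $\Omega=\omega r^2$ and $Q_s^2=4\omega t$. The integrals $\int_0^\infty u^3K_\nu^2\,du$ equal $1/3$ and $2/3$ for $\nu=0$ and $1$. The integrals $\int_0^\infty u^5K_\nu^2\,du$ equal $16/15$ and $8/5$. Equation (9) gives

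$$
\frac{|D_M'(0)|}{D_M(0)}=\frac{\omega\int r^4w_2\,dr}{2\int r^2w_2\,dr}
=\frac{8\omega}{5}\,\frac{\int dz\,\epsilon^{-4}}{\int dz\,(1+a)\,\epsilon^{-2}}\le\frac{8\omega}{5M^2}.
$$

In this approximation, at all $Q^2$,

$$
\frac{F_2^{h,\max}}{F_2^{h,\min}}\le\exp\frac{2\,\Delta Q_s^2}{5m_h^2},\qquad \Delta Q_s^2=4\omega(\bar t-t_l).
\tag{25}
$$

For illustration, take $\Delta Q_s^2=0.2\ \text{GeV}^2$ and the masses $m_c=1.3$ GeV and $m_b=5$ GeV of [3]. The full spread over all profiles is then below $5\%$ for charm and below $0.4\%$ for beauty.

## 6 A bound independent of the gluon distribution

We now drop the form (6) and keep only the monotonicity of $\hat\sigma$. For $m>0$ define $\tilde Q^2$ by

$$
\ln\tilde Q^2=6\int_0^1dz\;a\,\ln\!\left(Q^2+\frac{m^2}{a}\right).
\tag{26}
$$

Since $6a\,dz$ is a probability measure, $Q^2+4m^2<\tilde Q^2\le Q^2+6m^2$. In photoproduction, $\tilde Q^2=e^{5/3}m^2$. At the virtuality $\tilde Q^2$ a massless quark has the same one-loop vacuum polarisation as the massive quark has at $Q^2$. The connection of this quantity with scattering on a black target goes back to Gribov [17].

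**Theorem 3.** *For every non-decreasing dipole cross section,*

$$
\Sigma_2(Q^2,m)\le\Sigma_2(\tilde Q^2,0).
\tag{27}
$$

*The statement is false if $\tilde Q^2$ is replaced by any larger virtuality.*

**Proof.** By (4) it suffices to compare the functions $U_2$. Put $\tilde\epsilon^2=a\tilde Q^2$. From (10),

$$
U_2(r;\tilde Q^2,0)-U_2(r;Q^2,m)=\int_0^1dz\;4a\int_{\tilde\epsilon}^{\epsilon}\frac{d\xi}{\xi}\,g(a,\xi),
\tag{28}
$$

where

$$
g(a,\xi)=\big[\xi rK_1(\xi r)\big]^2+\frac{1-3a}{2}\,\frac{\xi^2}{a}\,r^2K_0^2(\xi r).
$$

The two limits of the inner integral coincide only at $a_0=m^2/(\tilde Q^2-Q^2)<1/4$. Call their common value $\xi_0$, so that $\xi_0^2/a_0=\tilde Q^2$.

For $a<a_0$ we have $\tilde\epsilon\le\xi\le\epsilon\le\xi_0$ and $\xi^2/a\ge\tilde Q^2$. The functions $uK_1(u)$ and $K_0(u)$ decrease, so $g(a,\xi)\ge g(a_0,\xi_0)$. For $a>a_0$ all these inequalities are reversed, and so is the orientation of the inner integral. Hence (28) is at least

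$$
g(a_0,\xi_0)\int_0^1dz\;4a\,\ln\frac{\epsilon}{\tilde\epsilon},
$$

which vanishes by (26). This proves (27).

Now replace $\tilde Q^2$ by $Q'^2>\tilde Q^2$. As $u\to0$, $A(u)=-\ln u+\text{const}+o(1)$ and $B(u)\to1/2$. The left side of (28) therefore tends to $\frac13\ln(\tilde Q^2/Q'^2)<0$ as $r\to0$. Any dipole cross section which reaches its final value at a sufficiently small $r$ then violates the inequality. ∎

With three massless light flavours, (27) becomes a relation between measured quantities,

$$
\sigma_h^{\gamma^*p}(W,Q^2)\le\frac{3e_h^2}{2}\,\frac{4\pi^2\alpha_{em}}{\tilde Q^2}\,F_2^{light}(x_h,\tilde Q^2).
\tag{29}
$$

We apply it to photoproduction at $W=209$ GeV, with the masses of [3] and $4\pi^2\alpha_{em}=112.2\ \mu\text{b}\,\text{GeV}^2$. We bound the light quark part by the total $F_2$. For the latter we take the H1 parametrisation [18], $F_2=0.18\,x^{-\lambda}$ with $\lambda=0.0481\ln[Q^2/(0.292\ \text{GeV})^2]$. Its central values give:

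| flavour | $\tilde Q^2$ [GeV$^2$] | $x_h$ | $F_2$ | bound (29) | value quoted in [3] |
|---|---|---|---|---|---|
| charm | 8.95 | $1.55\times10^{-4}$ | 1.28 | 10.7 μb | 19.3 μb |
| beauty | 132 | $2.29\times10^{-3}$ | 1.54 | 0.22 μb | 0.7 μb |

The values quoted in [3] would require $F_2$ of at least about $2.3$ and $5$ at these points. This is far beyond the errors of the data and the $5\%$ rescaling applied to them in [3]. With the prescription (3), these two cross sections cannot come from any non-decreasing dipole cross section which describes $F_2$. We have not traced the origin of the discrepancy.

## 7 Conclusions

We extended the heavy flavour predictions of the DGLAP improved saturation model from a uniform proton to all transverse profiles and their fluctuations. For a given gluon distribution, light quark structure function and mean density, the charm and beauty structure functions lie in the interval (23). Both ends are computed from the BGK formula. For $F_2$ with massless light quarks, neither end can be improved.

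The underlying fact is the ordering of the photon wave functions in Theorem 1. It also proves that heavier flavours are less affected by saturation and by Glauber shadowing, for both $F_2$ and $F_L$ and at every $Q^2$.

Finally, we found the optimal shift of the virtuality for which light quark production bounds heavy quark production. This bound assumes only that the flavour independent dipole cross section does not decrease with $r$. It excludes the heavy quark photoproduction cross sections quoted in [3].

All results refer to the leading order dipole formula and to equal values of $x_f$. We have not proved the ordering for $F_T$ alone or at next-to-leading order.
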